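\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\OK}{\overline K}
\newcommand{\ER}[1]{\mathrm{ER}_{#1}(n,\OK_3)}
\newcommand{\er}[1]{\mathrm{er}_{#1}(\OK_3)}
\newcommand{\barL}{R_{3,3,3}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the exact minimum number of $8$-cliques in graphs with few independent triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodn\'ar and Pikhurko proved that the smallest density of $8$-cliques in a large graph without an independent triple is $\frac{491411}{268435456}+o(1)$. Starting from their theorem, we find the exact minimum number of $8$-cliques, and all extremal graphs, for every large order~$n$. The same is done for $6$-cliques and $7$-cliques.

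We then allow independent triples. For graphs with at most $\e n^2$ such triples at each vertex, we give an explicit lower bound on the number of $8$-cliques in terms of the number of independent triples. The bound is attained exactly at infinitely many triple densities, and we describe all cases of equality. Finally, we show that the construction based on the Clebsch graph, which minimises the $s$-clique density for $s=6,7,8$, does not do so for any $s\ge10$.
\end{abstract}

\section{Introduction}\label{se:Intro}

For graphs $F$ and $G$, we write $P(F,G)$ for the number of vertex sets of $G$ inducing a copy of~$F$. The complement of $G$ is $\overline G$, so $P(K_s,G)$ counts $s$-cliques and $P(\OK_3,G)$ counts independent triples. Put $[m]:=\{0,\dots,m-1\}$, and let $[z^s]$ extract the coefficient of~$z^s$. We study
\[
\ER s:=\min\{P(K_s,G): |V(G)|=n,\ P(\OK_3,G)=0\}
\]
and the limit $\er s:=\lim_{n\to\infty}\ER s/\binom ns$.

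The problem of determining this function, with any bound on the independence number, is due to Erd\H os~\cite{Erdos}. The case $s=3$ was settled by Goodman~\cite{Goodman} and Lorden~\cite{Lorden}: two disjoint cliques are optimal. Nikiforov~\cite{Nikiforov} found better constructions for $s\ge4$. Flag algebras later gave $\er s$ for $s=4$ (Das, Huang, Ma, Naves and Sudakov~\cite{DHMNS}), for $4\le s\le7$ (Pikhurko and Vaughan~\cite{PV}) and for $s=8$ (Bodn\'ar and Pikhurko~\cite{BP}).

To describe the answer for $s=6,7,8$, let $L$ be the \emph{Clebsch graph}. Its vertices are the $16$ subsets of $[5]$ of even size, and two of them are adjacent if their symmetric difference has four elements. As in~\cite{BP}, let $\barL:=\overline L$. An \emph{expansion} of a graph is obtained by replacing its vertices by disjoint cliques, called \emph{parts}, and its edges by complete bipartite graphs. A \emph{blowup} uses independent sets in place of the cliques. Either is \emph{uniform} if the part sizes differ by at most~$1$. The $K_s$-density in large uniform expansions of $\barL$ tends to
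\[
c_s:=\frac{16\cdot5^s+40\cdot4^s-160\cdot3^s+160\cdot2^s-64}{16^s}.
\]
In particular, $c_8=491411/268435456$.

\begin{theorem}[\cite{PV} for $s=6,7$; \cite{BP} for $s=8$]\label{th:Known}
Let $s\in\{6,7,8\}$. Then $\er s=c_s$. Every $n$-vertex graph with no independent triple and at most $(c_s+o(1))\binom ns$ $s$-cliques can be turned into a uniform expansion of $\barL$ by changing $o(n^2)$ adjacencies. For large $n$, every graph attaining $\ER s$ is an expansion of~$\barL$.
\end{theorem}

Theorem~\ref{th:Known} does not say which expansions are extremal. Our first result does. They are all uniform, but the positions of the larger parts matter. Write $n=16k+d$ with $-7\le d\le8$, and let $e_d:=\lfloor |d|(|d|+4)/8\rfloor$. Call $X\subseteq V(L)$ \emph{$d$-good} if $L[X]$ has $|d|$ vertices and $e_d$ edges and, in addition,
\begin{itemize}[nosep]
\item if $d=5$ then $L[X]$ is a $5$-cycle, while if $d=-5$ then it is not;
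\item if $d\in\{7,8\}$ then $L[X]$ has no independent $4$-set;
\item if $d=-7$ then $L[X]$ has a vertex of degree $4$.
\end{itemize}
Let $\mathcal E_n$ consist of the expansions of $\barL$ in which the parts indexed by some $d$-good set have $k+\sgn d$ vertices and the others have~$k$. To count their cliques, define
\begin{align*}
I_0(y)&:=1+16y+80y^2+160y^3+120y^4+16y^5,\\
I_1(y)&:=1+10y+30y^2+30y^3+5y^4,\qquad I_2(y):=1+6y+9y^2+2y^3,\\
I_3(y)&:=1+3y+y^2,\qquad I_4(y):=1+y.
\end{align*}
Let $\alpha_0:=1$, $\alpha_1:=|d|$ and $\alpha_2:=\binom{|d|}2-e_d$. Let $\alpha_3$ and $\alpha_4$ be as follows.
\[
\begin{array}{c|cccccc}
d&-5&\pm6&7&-7&8&\text{otherwise}\\\hline
\alpha_3&1&2&5&6&8&0\\
\alpha_4&0&0&0&1&0&0
\end{array}
\]
Finally, with $\Delta:=(1+z)^{k+\sgn d}-(1+z)^k$, put
\begin{equation}\label{eq:f}
f_s(n):=[z^s]\sum_{j=0}^4\alpha_j\,\Delta^j\,I_j\big((1+z)^k-1\big).
\end{equation}
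For example, $f_8(16k)=\Phi(k)$, where $\Phi$ is the polynomial
\[
\Phi(k):=16\binom{5k}8+40\binom{4k}8-160\binom{3k}8+160\binom{2k}8-64\binom k8.
\]

\begin{theorem}\label{th:Exact}
Let $s\in\{6,7,8\}$. For all large $n$, we have $\ER s=f_s(n)$, and $\mathcal E_n$ is the set of extremal graphs.

More generally, for every $\delta>0$ there are $\e>0$ and $n_0$ with the following property. Let $G$ have $n\ge n_0$ vertices, with each vertex in at most $\e n^2$ independent triples and each pair in at most $(1/8-\delta)n$ independent triples. Then $P(K_s,G)\ge f_s(n)$, with equality if and only if $G\in\mathcal E_n$.
\end{theorem}

The constant $1/8$ is best possible. Indeed, deleting one edge between two parts of a graph in $\mathcal E_n$ decreases the number of $s$-cliques and creates only $n/8+O(1)$ independent triples.

Our main result concerns what happens beyond this threshold. The trade-off between the densities of cliques and independent sets was studied by Parczyk, Pokutta, Spiegel and Szab\'o~\cite{PPSS}. Among other things, they found an optimal point, coming from the Schl\"afli graph, for each of $K_4$ and $K_5$ against~$\OK_3$. For $K_8$ we obtain an infinite family of optimal graphs, provided that no single vertex lies in too many independent triples.

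Let $G_{k,r}$ be obtained from $\barL$ by replacing each vertex by a complete $k$-partite graph with classes of size $r$, and each edge by a complete bipartite graph. Thus $G_{k,1}$ is the uniform expansion of order $16k$, and $G_{k,r}$ is its $r$-fold blowup. The graph $G_{k,r}$ has $n=16kr$ vertices and $r^8\Phi(k)$ copies of~$K_8$. Its number of independent triples is
\[
T(n,r):=\frac{5n^2(r-1)}{32}+\frac{n(r-1)(r-2)}6.
\]

\begin{theorem}\label{th:Main}
There are $\e>0$ and $n_0$ such that the following holds for every $n\ge n_0$ and every real $r$ with $1\le r\le\e n$. Let $G$ be an $n$-vertex graph with $P(\OK_3,G)\le T(n,r)$ in which each vertex is in at most $\e n^2$ independent triples. Then, with $k:=n/(16r)$,
\[
P(K_8,G)\ge r^8\,\Phi(k).
\]
Equality holds if and only if $k$ and $r$ are integers and $G\cong G_{k,r}$.
\end{theorem}

The case $r=1$ contains the lower bound of Bodn\'ar and Pikhurko. At the other end of the range, $k$ is a large constant and $G_{k,r}$ has independent triples with positive density $(15k+1)/(256k^2)+o(1)$. If $T(n,r)\le\e n^2$ then the assumption on the vertices holds automatically. Also, $G_{k,r}$ is vertex-transitive and $3T(n,r)/n\le rn$, so we get the following.

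\begin{corollary}\label{cr:Local}
There is $k_0$ such that, for all integers $k\ge k_0$ and $r\ge1$, the graph $G_{k,r}$ is the unique minimiser of the number of $8$-cliques among the graphs of order $n=16kr$ in which each vertex is in at most $\frac{15}{32}n(r-1)+\binom{r-1}2$ independent triples.\qed
\end{corollary}

It is also natural to ask for which $s$ the conclusion of Theorem~\ref{th:Known} holds. It fails for $3\le s\le5$ by the results cited above. Our last theorem leaves only $s=9$ undecided.

\begin{theorem}\label{th:Ten}
For every $s\ge10$,
\[
\er s\le\frac{20\cdot6^s+84\cdot5^s-280\cdot4^s+240\cdot3^s-50\cdot2^s-20}{20^s}<c_s.
\]
\end{theorem}

The proofs of Theorems~\ref{th:Exact} and~\ref{th:Main} use Theorem~\ref{th:Known}, whose proof is computer-assisted. All other calculations can be checked by hand.

\section{Properties of the Clebsch graph}\label{se:Clebsch}

From now on we pass to complements. We write $i_s(G)$ for the number of independent $s$-sets in $G$ and $t(G)$ for the number of triangles.

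Let $A$ be the adjacency matrix of $L$, let $J$ be the all-ones matrix, and let $N(x)$ be the neighbourhood of $x$ in~$L$. The graph $L$ is $5$-regular and triangle-free, and any two distinct non-adjacent vertices have two common neighbours. Hence the eigenvalues of $A$ are $5$ (on constant vectors only), $1$ and~$-3$. Identify each vertex with the vector in $\{\pm1\}^5$ that equals $-1$ exactly on its elements. Then the inner product $x\cdot y$ is $5$ if $x=y$, is $-3$ if $xy\in E(L)$, and is $1$ otherwise. So, for $u\in\mathbb R^{V(L)}$ and $S(u):=\sum_xu_xx\in\mathbb R^5$, we have
\begin{equation}\label{eq:Gram}
|S(u)|^2=u^T(J+4\,\Id-4A)u.
\end{equation}

The graph $L$ is vertex-transitive. The non-neighbours of $\emptyset$ are the ten pairs; they induce the Petersen graph and are permuted transitively by the permutations of~$[5]$. The six pairs sharing exactly one element with $\{0,1\}$ induce a $6$-cycle and are permuted transitively by the stabiliser of $\{0,1\}$. Consequently, deleting an independent $j$-set and all its neighbours from $L$ leaves the Petersen graph for $j=1$, a $6$-cycle for $j=2$, and a $3$-vertex path for $j=3$.

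The \emph{independence polynomial} of a graph $H$ is $\sum_ji_j(H)y^j$. For the $3$-vertex path it is~$I_3$. The identities $I_2'=6I_3$, $I_1'=10I_2$ and $I_0'=16I_1$ now show that $I_2$, $I_1$ and $I_0$ are the independence polynomials of the $6$-cycle, the Petersen graph and~$L$. In particular, every maximal independent set of $L$ has size $4$ or $5$, and those of size $5$ are the $16$ neighbourhoods. We will use the expansions
\begin{align*}
I_0(y-1)&=16y^5+40y^4-160y^3+160y^2-64y+9,\\
I_1(y-1)&=5y^4+10y^3-30y^2+20y-4,\\
I_2(y-1)&=2y^3+3y^2-6y+2.
\end{align*}

Let $Z\big((y_x)_x\big):=\sum_U\prod_{x\in U}y_x$, where $U$ runs over the independent sets of~$L$. For $g\in\mathbb R^{V(L)}$, put
\[
\Lambda_j(g):=j!\,[z^j]\,Z\big((e^{g_xz}-1)_x\big).
\]
This is the sum of $g_{x_1}\cdots g_{x_j}$ over all sequences of $j$ vertices with no two entries adjacent, repetitions being allowed. Define $a_j$ and $b_j$ by
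\[
e^zI_1(e^z-1)=\sum_ja_j\frac{z^j}{j!},\qquad e^{2z}I_2(e^z-1)=\sum_jb_j\frac{z^j}{j!}.
\]
Thus $a_j=\Lambda_j(\one-\one_{N(x)})$, and $b_j=\Lambda_j(\one-\one_{N(x)\cup N(y)})$ for distinct non-adjacent $x$ and~$y$. Let
\[
Q_j:=a_j\Id+b_j(J-\Id-A).
\]
The Hessian of $\Lambda_s$ at $\one$ is $s(s-1)Q_{s-2}$. On the eigenspaces of $A$ for $1$ and $-3$, the matrix $Q_j$ acts as $a_j-2b_j$ and $a_j+2b_j$ respectively. The values that we need are in Table~\ref{ta:ab}.

\begin{table}[ht]
\centering
\begin{tabular}{c|r|r|r|r}
$j$&$a_j$&$b_j$&$a_j-2b_j$&$a_j+2b_j$\\\hline
4&3571&1564&443&6699\\
5&19211&7928&3355&35067\\
6&98491&39292&19907&177075
\end{tabular}
\caption{The constants $a_j$ and $b_j$.}\label{ta:ab}
\end{table}

The first lemma identifies the best way to attach a new vertex to a uniform blowup of $L$ without creating triangles. Conditions of this kind are also used in~\cite{PV,PST}.

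\begin{lemma}\label{lm:Vertex}
Let $j\in\{5,6,7\}$ and let the support of $f\in[0,1]^{V(L)}$ be independent. Then $\Lambda_j(\one-f)>a_j$, unless $f=\one_{N(x)}$ for some~$x$.
\end{lemma}

\begin{proof}
On non-negative vectors, $\Lambda_j$ is strictly increasing in each coordinate. So it suffices to treat $f=\one_U$, where $U$ is a maximal independent set of size~$4$. By inclusion--exclusion, the independence polynomial of $L-U$ is
\[
I_0-4yI_1+6y^2I_2-4y^3I_3+y^4=1+12y+46y^2+72y^3+43y^4+4y^5.
\]
That of $L-N(x)$ is $(1+y)I_1=1+11y+40y^2+60y^3+35y^4+5y^5$. Hence $\Lambda_j(\one-\one_U)-a_j\ge8\sigma_4-\sigma_5$, where $\sigma_i$ is the number of surjections $[j]\to[i]$. For $j=5,6,7$, the pair $(\sigma_4,\sigma_5)$ is $(240,120)$, $(1560,1800)$ and $(8400,16800)$ respectively, so the difference is positive.
\end{proof}

Next, we optimise the part sizes of a blowup.

\begin{lemma}\label{lm:Sizes}
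Let $s\in\{6,7,8\}$ and $n\to\infty$. The family $\mathcal E_n$ is non-empty. If $B$ is an $n$-vertex blowup of $L$ with parts of size $(1/16+o(1))n$ then $i_s(B)\ge f_s(n)$, with equality if and only if $\overline B\in\mathcal E_n$.
\end{lemma}

\begin{proof}
Abbreviate $[5]\setminus\{i\}$ to $\bar\imath$ and $\{i,j\}$ to $ij$. The vertices
\[
\emptyset,\ \bar1,\ 13,\ 02,\ \bar0,\ 01,\ 24,\ \bar2
\]
induce in $L$ an $8$-cycle, in this order, together with its four long diagonals. This cubic graph has no independent $4$-set. It has an induced $5$-cycle and an induced $4$-cycle with a pendant edge. Removing one vertex or two adjacent vertices leaves $9$ or $7$ edges. So it contains a $d$-good set for every $d\ne-7$. The set $\{\emptyset,\bar0,\bar1,\bar2,\bar3,01,23\}$ is $(-7)$-good. Thus $\mathcal E_n\ne\emptyset$.

Let $n=16k+d$ as before, and let $p:=|d|$. For an integer vector $u$ with $\sum_xu_x=d$, let
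\[
M(u):=[z^s]\,Z\big(((1+z)^{k+u_x}-1)_x\big)
\]
be the number of independent $s$-sets in the blowup with part sizes $k+u_x$. Fix a $d$-good set $X^*$ and put $u^*:=(\sgn d)\one_{X^*}$. Suppose that $|u|=o(k)$ and $M(u)\le M(u^*)$.

The function $M$ is a polynomial in $k$ and $u$ of degree $s$, with top-degree part $\Lambda_s(k\one+u)/s!$. By vertex-transitivity, its part linear in $u$ is a multiple of $\sum_xu_x=d$. Therefore, for some $M_0$ independent of~$u$,
\begin{equation}\label{eq:M}
M(u)=M_0+\frac{k^{s-2}}{2(s-2)!}\Big(u^TQ_{s-2}u+o(|u|^2)\Big).
\end{equation}
By~\eqref{eq:Gram},
\begin{equation}\label{eq:Q}
u^TQ_ju=(a_j-2b_j)|u|^2+\frac{b_j}4\big(|S(u)|^2+3d^2\big).
\end{equation}
Since $a_{s-2}>2b_{s-2}$, it follows that $u$ is bounded.

We have $|u|^2\ge p=|u^*|^2$. Also, $|u|^2\equiv p\pmod2$ and $u^TAu$ is even, so \eqref{eq:Gram} gives $|S(u)|^2\equiv p^2+4p\pmod8$. The least non-negative integer in this residue class is $p^2+4p-8e_d=|S(u^*)|^2$. Thus $u^*$ minimises both of the integers $|u|^2$ and $|S(u)|^2$. By \eqref{eq:M} and \eqref{eq:Q}, so does $u$ when $n$ is large. This means that $u=(\sgn d)\one_X$ for a $p$-set $X$ spanning exactly $e_d$ edges.

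It remains to compare such sets~$X$. Since $Z$ is multilinear,
\begin{equation}\label{eq:Multi}
M\big((\sgn d)\one_X\big)=\sum_U[z^s]\,\Delta^{|U|}I_U\big((1+z)^k-1\big).
\end{equation}
Here $U$ runs over the independent subsets of $X$, and $I_U$ is the independence polynomial of $L$ with $U$ and its neighbours removed. If $j:=|U|\le3$ then $I_U=I_j$. The term of $U$ has sign $(\sgn d)^j$ and order of magnitude $k^{s-j}$. The total contribution of the sets with $j\le2$ is the same for all our sets $X$ and agrees with~\eqref{eq:f}.

Let $d_x$ be the degree of $x$ in $L[X]$ and let $S:=S(\one_X)$. All coordinates of $S$ have the parity of $p$, and
\[
x\cdot S=p+4-4d_x\quad(x\in X),\qquad i_3(L[X])=\binom p3-(p-2)e_d+\sum_{x\in X}\binom{d_x}2.
\]

If $p\le4$ then $L[X]$ is a $4$-cycle or a path on at most three vertices. It has no independent triple.

If $p=5$ then $L[X]$ is a $5$-cycle or a $4$-cycle with a pendant edge. These have $0$ and $1$ independent triples respectively, and no larger independent sets. The former is strictly better for $d=5$ and the latter for $d=-5$.

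If $p=6$ then $|S|^2=4$, so $x\cdot S=\pm2$ and the degree sequence is $(3,3,2,2,2,2)$. There are two independent triples. There is no independent $4$-set, as it would meet at least $8>e_d$ edges.

If $p=8$ then $S=0$, so $L[X]$ is cubic and has eight independent triples. All terms of~\eqref{eq:Multi} are positive, so the best sets are those without an independent $4$-set.

If $p=7$ then $|S|^2=5$, so $S\in\{\pm1\}^5$. Hence $2\le d_x\le4$, and $d_x=4$ only if $x=-S$. The degree sequence is $(3,3,3,3,2,2,2)$ or $(4,3,3,2,2,2,2)$, giving five or six independent triples. The second sequence forces an independent $4$-set. So, for $d=7$, the best sets are again those without an independent $4$-set, and they have five independent triples.

For $d=-7$, the second sequence is strictly better. Let $x=-S$ be the vertex of degree~$4$. Its two non-neighbours in $X$ have inner product $-1$ with $S$ and thus degree~$3$. Each has at most two neighbours in $N(x)$. So they are adjacent to each other and to disjoint pairs of $N(x)\cap X$. Hence $U=N(x)\cap X$ is the only independent subset of $X$ with more than three elements, and $I_U=1+y=I_4$.

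In every case, the minimum of~\eqref{eq:Multi} is attained precisely by the $d$-good sets and equals $f_s(n)$.
\end{proof}

The last lemma of this section is the analytic part of Theorem~\ref{th:Main}. Put
\[
B_j(a,r):=\frac{a(a-r)\cdots(a-(j-1)r)}{j!},
\]
so that $\sum_{j\ge0}B_j(a,r)z^j=(1+rz)^{a/r}$ for $r\ne0$. For $w,v\in\mathbb R^{V(L)}$ with $w$ positive, and $h\in\mathbb R$, define the smooth functions
\begin{align*}
F(w,v)&:=[z^8]\,Z\Big(\Big(\sum_{j\ge1}B_j(w_x,v_x/w_x)z^j\Big)_x\Big),\\
H(w,v,h)&:=\sum_x\Big(\frac{(v_x-hw_x)(Aw)_x}2+\frac{(v_x-hw_x)(v_x-2hw_x)}{6w_x}\Big).
\end{align*}

\begin{lemma}\label{lm:Convex}
There are $\zeta>0$ and a continuous function $\nu$ on $(-\zeta,\zeta)^2$, with $\nu(0,0)=a_6/(5\cdot6!)$, such that the following holds whenever $|\rho|,|h|<\zeta$. On the set
\[
\Big\{(w,v):\ \sum_xw_x=16,\ \|w-\one\|_\infty<\zeta,\ \|v\|_\infty<\zeta\Big\},
\]
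the function $F(w,v)+\nu(\rho,h)H(w,v,h)$ has its unique minimum at $(\one,\rho\one)$.
\end{lemma}

\begin{proof}
Write $w=\one+u$, and let $O_3$ stand for terms of order at least three in $(u,v)$. By taking the logarithm, we see that $\sum_{j\ge0}B_j(w_x,v_x/w_x)z^j=e^{z+\theta_x}$, where
\[
\theta_x=u_xz-\tfrac12v_xz^2+\tfrac13v_x^2z^3+O_3.
\]
By the definitions of $a_j$ and $b_j$,
\[
Z\big((e^{z+\theta_x}-1)_x\big)=I_0(e^z-1)+\sum_j\frac{z^j}{j!}\Big(a_j\sum_x\theta_x+\frac12\theta^TQ_j\theta\Big)+O_3.
\]
So, when $\sum_xu_x=0$, we have
\begin{align*}
F(w,v)&=F(\one,0)-\frac{a_6}{2\cdot6!}\sum_xv_x+\frac{a_5|v|^2}{3\cdot5!}
+\frac{u^TQ_6u}{2\cdot6!}-\frac{u^TQ_5v}{2\cdot5!}+\frac{v^TQ_4v}{8\cdot4!}+O_3,\\
H(w,v,0)&=\frac52\sum_xv_x+\frac{u^TAv}2+\frac{|v|^2}6+O_3.
\end{align*}

Let $\nu(\rho,h)$ be the value of $-(\partial F/\partial v_x)/(\partial H/\partial v_x)$ at $(\one,\rho\one,h)$. By vertex-transitivity, it does not depend on~$x$. It is continuous near the origin and takes the stated value there. At $(\one,\rho\one)$, the derivatives of $F+\nu H$ in the variables $v_x$ vanish, and those in the variables $w_x$ are all equal. So this is a critical point of $F+\nu H$ on the hyperplane $\sum_xw_x=16$.

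For $\rho=h=0$, the quadratic part of $2\cdot6!\,(F+\nu H)$ is
\[
u^TQ_6u+u^T\Big(\frac{a_6}5A-6Q_5\Big)v+\frac{15}2v^TQ_4v+\Big(4a_5+\frac{a_6}{15}\Big)|v|^2.
\]
In an orthonormal eigenbasis of $A$, this splits into binary forms in the coordinates $(\xi,\chi)$ of $u$ and $v$ along one eigenvector. For the eigenvalue $5$, we have $\xi=0$, and the coefficient of $\chi^2$ is positive. By Table~\ref{ta:ab}, the forms for the eigenvalues $1$ and $-3$ are at least
\[
19907\,\xi^2-431.8\,\xi\chi+86732\,\chi^2
\quad\text{and}\quad
177075\,\xi^2-269496.6\,\xi\chi+133652\,\chi^2
\]
respectively. Both are positive definite.

By continuity, if $\zeta$ is small then the Hessian of $F+\nu H$ along the hyperplane is positive definite on the whole convex set in the statement, for all $|\rho|,|h|<\zeta$. A critical point of a strictly convex function is its unique minimum.
\end{proof}

\section{Proofs}\label{se:Proofs}

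We first reduce both exact results to graphs with a simple structure, using the stability method of Simonovits~\cite{Simonovits}. A \emph{composition} is a graph obtained from a blowup of $L$ with parts $V_x$ by placing an arbitrary graph $G_x$ on each~$V_x$. A sequence of $n$-vertex compositions is \emph{almost uniform} if $|V_x|=(1/16+o(1))n$ and $G_x$ has $o(n^2)$ edges for every~$x$. Throughout this section, $m:=n/16$.

\begin{proposition}\label{pr:Clean}
Let $s\in\{6,7,8\}$ and $n\to\infty$. Let $G$ be an $n$-vertex graph with $i_s(G)\le(c_s+o(1))\binom ns$ in which the maximum number of triangles at a vertex is $o(n^2)$.
\begin{enumerate}[(a)]
\item\label{it:a} Suppose that each edge of $G$ is in at most $(1/8-\delta)n$ triangles, where $\delta>0$ is fixed. Then there is a blowup $G'$ of $L$ on $V(G)$, with parts of size $(1+o(1))m$, such that $G'=G$ or $i_s(G')<i_s(G)$.
\item\label{it:b} Suppose that $\mu=(\lambda+o(1))m^{s-3}/(s-2)!$, where $\lambda>b_{s-2}/2$ is fixed. Then there is an almost uniform composition $G'$ on $V(G)$ such that $G'=G$ or $i_s(G')+\mu t(G')<i_s(G)+\mu t(G)$.
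\end{enumerate}
\end{proposition}

\begin{proof}
In Case~\ref{it:a}, put $\mu:=0$. We modify $G$ in a sequence of steps, each of which strictly decreases $i_s+\mu t$. Fix $\eta>0$, sufficiently small in terms of $\delta$ or~$\lambda$.

By the Triangle Removal Lemma~\cite{RS}, a graph with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges. This changes $i_s$ by $o(n^s)$. So Theorem~\ref{th:Known} gives a partition of $V(G)$ into sets $V_x$ of size $(1+o(1))m$ such that $G$ differs from the corresponding blowup of $L$ in $o(n^2)$ pairs. A pair on which the current graph differs from this blowup is called \emph{wrong}.

The \emph{profile} of a vertex $u$ is the vector $f$ in which $f_x$ is the proportion of $V_x$ adjacent to~$u$. Call $u$ \emph{typical} if $\|f-\one_{N(x)}\|_\infty<\eta$ for some (necessarily unique)~$x$. Move all typical vertices simultaneously to the corresponding parts~$V_x$. All but $o(n)$ vertices are typical and stay where they were. Thus, for the new partition, the parts still have size $(1+o(1))m$, there are $o(n^2)$ wrong pairs, and each profile has changed by~$o(1)$. Also, each typical vertex is in at most $2\eta n$ wrong pairs. We now fix this partition. The steps below only correct wrong pairs.

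\smallskip\noindent\emph{Step 1: atypical vertices.}
As there are $o(n^2)$ wrong pairs, a vertex with profile $f$ is in
\[
\big(\Lambda_{s-1}(\one-f)+o(1)\big)\frac{m^{s-1}}{(s-1)!}
\]
independent $s$-sets and in $\big(\sum_{xy\in E(L)}f_xf_y+o(1)\big)m^2$ triangles. By our assumption on $G$, every limit point of the profiles of atypical vertices has independent support. It is also at distance at least $\eta$ from every $\one_{N(x)}$. By Lemma~\ref{lm:Vertex} and compactness, there is a constant $c>0$ such that, for large $n$, all these profiles satisfy $\Lambda_{s-1}(\one-f)\ge a_{s-1}+c$.

Take the atypical vertices one by one and correct all wrong pairs at the current vertex $u\in V_x$. There are $o(n)$ atypical vertices, so the earlier corrections have changed the profile of $u$ by~$o(1)$. After its own correction, $u$ has profile $\one_{N(x)}$. Thus $i_s$ drops by $\Omega(n^{s-1})$, while $t$ grows by at most $o(n^2)$. Since $\mu=O(n^{s-3})$, the sum $i_s+\mu t$ decreases.

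After this step, all wrong pairs join typical vertices. In particular, each vertex is in at most $2\eta n$ of them.

\smallskip\noindent\emph{Step 2: wrong non-edges.}
Add these pairs as edges, one by one. Let $u\in V_x$ and $v\in V_y$ form such a pair, so $xy\in E(L)$. Every common neighbour of $u$ and $v$ forms a wrong pair with one of them, so at most $4\eta n$ triangles are created. Take a vertex $x'$ of $L$ adjacent to neither $x$ nor~$y$. At least $m/2$ vertices of $V_{x'}$ are adjacent to neither $u$ nor $v$, and they span $o(n^2)$ edges. So at least $(1+o(1))(m/2)^{s-2}/(s-2)!$ independent $s$-sets are destroyed. As $\eta$ is small, $i_s+\mu t$ decreases.

\smallskip\noindent\emph{Step 3: wrong edges.}
Let $uv$ be a wrong edge with $u\in V_x$ and $v\in V_y$. Then $x$ and $y$ are equal or non-adjacent, so they have at least two common neighbours in~$L$. Hence $uv$ is in at least $(1/8-5\eta)n$ triangles, both in $G$ and in the current graph. In Case~\ref{it:a} this is impossible, so we already have a blowup of~$L$.

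In Case~\ref{it:b}, delete the wrong edges with $x\ne y$, one by one. Each deletion destroys at least $(2-80\eta)m$ triangles. It creates at most $(b_{s-2}+O(\eta))m^{s-2}/(s-2)!$ independent $s$-sets, because only $O(\eta n^{s-2})$ of the $s$-sets containing $u$ and $v$ contain another wrong pair. Since $2\lambda>b_{s-2}$ and $\eta$ is small, $i_s+\mu t$ decreases. The final graph is an almost uniform composition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Exact}]
By Lemma~\ref{lm:Sizes}, the family $\mathcal E_n$ is non-empty and its members have $f_s(n)=(c_s+o(1))\binom ns$ $s$-cliques. They have no independent triples. So it is enough to prove the second statement.

Suppose that it fails for some $\delta>0$. Letting $\e\to0$ and taking complements, we get a sequence of graphs $G$ as in Proposition~\ref{pr:Clean}\ref{it:a} with $i_s(G)\le f_s(n)$ and $\overline G\notin\mathcal E_n$. For the blowup $G'$ given by the proposition, Lemma~\ref{lm:Sizes} yields
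\[
f_s(n)\le i_s(G')\le i_s(G)\le f_s(n).
\]
Hence $G=G'$ and $\overline G\in\mathcal E_n$, a contradiction.
\end{proof}

For Theorem~\ref{th:Main} we need two classical inequalities. Let $D$ be a graph with $a$ vertices and average degree $r-1$. The Moon--Moser bound~\cite{MM} (see also~\cite{LS}), applied to $\overline D$, states that
\begin{equation}\label{eq:MM}
i_j(D)\ge B_j(a,r)\qquad\text{whenever }a\ge(j-1)r.
\end{equation}
Goodman's identity~\cite{Goodman} states that $t(D)+i_3(D)=\binom a3-\frac12\sum_u\deg(u)(a-1-\deg(u))$. By convexity, it gives
\begin{equation}\label{eq:Goodman}
t(D)+i_3(D)\ge\binom a3-\frac{a(r-1)(a-r)}2=B_3(a,r)+\frac{a(r-1)(r-2)}6,
\end{equation}
with equality only if $D$ is regular.

\begin{proof}[Proof of Theorem~\ref{th:Main}]
We already know that $G_{k,r}$ attains the bound. As in the previous proof, it suffices to consider a sequence with $n\to\infty$ and $1\le r=o(n)$, and graphs $G$ with $o(n^2)$ triangles at each vertex such that
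\begin{equation}\label{eq:Assume}
t(G)\le T(n,r)\quad\text{and}\quad i_8(G)\le r^8\Phi(k),\qquad\text{where }k=m/r.
\end{equation}
We have to show that, for large $n$, the numbers $k$ and $r$ are integers and $\overline G\cong G_{k,r}$.

Let $\rho:=r/m$ and $h:=1/m$. Both tend to~$0$. By the definitions of $F$ and $H$,
\begin{equation}\label{eq:Target}
m^8F(\one,\rho\one)=[z^8]\,I_0\big((1+rz)^k-1\big)=r^8\Phi(k),\qquad m^3H(\one,\rho\one,h)=T(n,r).
\end{equation}
Take $\nu=\nu(\rho,h)$ from Lemma~\ref{lm:Convex} and put
\[
\mu:=\nu m^5=\Big(\frac{a_6}5+o(1)\Big)\frac{m^5}{6!}.
\]
Since $k\to\infty$, we have $r^8\Phi(k)=(c_8+o(1))\binom n8$. Moreover,
\begin{equation}\label{eq:Key}
\frac{a_6}5=19698.2>19646=\frac{b_6}2.
\end{equation}
So Proposition~\ref{pr:Clean}\ref{it:b} applies. Let $G'$ be the resulting composition, and let its graph $G_x$ have $n_x$ vertices and average degree $r_x-1$. Put
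\[
w_x:=\frac{n_x}m=1+o(1),\qquad v_x:=\frac{n_xr_x}{m^2}=o(1).
\]
Then $\sum_xw_x=16$ and $B_j(n_x,r_x)=m^jB_j(w_x,v_x/w_x)$. By~\eqref{eq:MM}, we have $i_j(G_x)\ge B_j(n_x,r_x)>0$ for $1\le j\le8$. Let
\[
\beta_x:=i_3(G_x)-B_3(n_x,r_x)\ge0.
\]

The quantity
\[
i_8(G')=[z^8]\,Z\Big(\Big(\sum_{j\ge1}i_j(G_x)z^j\Big)_x\Big)
\]
is a polynomial with non-negative coefficients in the numbers $i_j(G_x)$. Consider the point at which each $i_j(G_x)$ is replaced by $B_j(n_x,r_x)=(1+o(1))m^j/j!$. The value of the polynomial there is $m^8F(w,v)$. Its derivative there with respect to $i_3(G_x)$ is
\[
(1+o(1))\,m^5\,[z^5]\,I_1(e^z-1)=\Big(\frac{6610}{120}+o(1)\Big)m^5>55m^5.
\]
Consequently,
\begin{equation}\label{eq:i8}
i_8(G')\ge m^8F(w,v)+55m^5\sum_x\beta_x.
\end{equation}

As $L$ is triangle-free, a triangle of $G'$ either lies inside one part or consists of an edge inside a part and a vertex of an adjacent part. By~\eqref{eq:Goodman},
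\begin{equation}\label{eq:t}
t(G')=\sum_x\Big(\frac{n_x(r_x-1)}2\sum_{y\in N(x)}n_y+t(G_x)\Big)\ge m^3H(w,v,h)-\sum_x\beta_x.
\end{equation}

Since $a_6/3600<28$, we have $0<\mu<28m^5$ for large~$n$. Combining \eqref{eq:Assume}, the proposition, \eqref{eq:i8}, \eqref{eq:t}, Lemma~\ref{lm:Convex} and~\eqref{eq:Target}, we obtain
\begin{align*}
r^8\Phi(k)+\mu T(n,r)&\ge i_8(G)+\mu t(G)\ \ge\ i_8(G')+\mu t(G')\\
&\ge m^8\big(F(w,v)+\nu H(w,v,h)\big)+27m^5\sum_x\beta_x\\
&\ge m^8\big(F(\one,\rho\one)+\nu H(\one,\rho\one,h)\big)\ =\ r^8\Phi(k)+\mu T(n,r).
\end{align*}
So equality holds throughout. It follows that $G=G'$, and that $n_x=m$, $r_x=r$ and $\beta_x=0$ for every~$x$. Also, \eqref{eq:Goodman} is an equality for each~$G_x$. Thus $G_x$ is $(r-1)$-regular and has $\frac m3\binom{r-1}2$ triangles. Every neighbourhood in $G_x$ is then a clique, so $G_x$ is a disjoint union of $k$ copies of~$K_r$. This means that $\overline G\cong G_{k,r}$.
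\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Ten}]
Let $\Gamma$ have vertex set $[5]\times[2]\times[2]$, and call the three coordinates the \emph{index}, the \emph{layer} and the \emph{side}. Two vertices in the same layer are adjacent if they differ in both index and side. Two vertices in different layers are adjacent if they have the same index.

Any three vertices include two in the same layer, and the ends of an edge inside a layer have no common neighbour. So $\Gamma$ is triangle-free. (No novelty is claimed for the graph itself. Its degree and its independence number both equal $6$; see Sidorenko~\cite{Sidorenko} and Brandt~\cite{Brandt} for constructions of triangle-free graphs in which these two parameters coincide.)

An independent set meets each layer either in a subset of one side or in the two vertices with a given index. The only further restriction is that the two layers use disjoint sets of indices. We count according to whether the second alternative occurs in zero, one or two layers. This shows that the independence polynomial of $\Gamma$ is
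\[
I_\Gamma(y)=\big(4(1+2y)^5-4(1+y)^5+1\big)+10y^2\big(2(1+y)^4-1\big)+20y^4.
\]
Hence
\[
I_\Gamma(y-1)=20y^6+84y^5-280y^4+240y^3-50y^2-20y+7.
\]
The density of independent $s$-sets in large uniform blowups of $\Gamma$ tends to $c_s':=20^{-s}s!\,[z^s]\,I_\Gamma(e^z-1)$, which is the middle expression in the theorem. Thus $\er s\le c_s'$.

It remains to check that $c_s'<c_s$. For the first two values,
\begin{align*}
c_{10}'&=\frac{1750155280}{20^{10}}<1.71\cdot10^{-4}<\frac{188908976}{16^{10}}=c_{10},\\
c_{11}'&=\frac{10225511360}{20^{11}}<5\cdot10^{-5}<\frac{921006256}{16^{11}}=c_{11}.
\end{align*}
For $s\ge12$, we drop two negative terms and get
\begin{align*}
(16/5)^s(c_s'-c_s)&<20\cdot0.96^s+44\cdot0.8^s-16-\big(160\cdot0.4^s-64\cdot0.2^s\big)\\
&\qquad-\big(280\cdot0.64^s-160\cdot0.6^s-240\cdot0.48^s\big).
\end{align*}
Both brackets are positive, and $20\cdot0.96^{12}+44\cdot0.8^{12}<15.3$. So the right-hand side is negative.
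\end{proof}

\section{Concluding remarks}

We have not determined $\er s$ for any new value of~$s$. In particular, we do not know whether $\er9=c_9$. The graph $\Gamma$ comes close in this case, with $c_9'\approx1.03\,c_9$. Nor do we know whether $\er{10}=c'_{10}$.

It would be desirable to remove from Theorem~\ref{th:Main} the bound on the number of independent triples at a vertex. Apart from ensuring that there are $o(n^3)$ triangles in the complement, which also follows from~\eqref{eq:Assume}, this bound is used only in Step~1 of the proof of Proposition~\ref{pr:Clean}. That step would go through without it if one showed that
\[
\Lambda_7(\one-f)+\frac{7\cdot98491}5\sum_{xy\in E(L)}f_xf_y>491411
\]
for every $f\in[0,1]^{V(L)}$ other than the $16$ vectors $\one_{N(x)}$. We have not proved this inequality. Our argument also gives no explicit values of $\e$ and~$n_0$.

Finally, Theorem~\ref{th:Main} depends on the narrow inequality~\eqref{eq:Key}. It says that, per independent triple created, deleting an edge inside a part of the expansion destroys more $8$-cliques than deleting an edge between two parts. For $s=6,7$, Table~\ref{ta:ab} gives the opposite inequality $a_{s-2}/5<b_{s-2}/2$, so we expect different extremal graphs in these cases.

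\begin{thebibliography}{99}

\bibitem{BP} L.~Bodn\'ar and O.~Pikhurko, \emph{On problems of Erd\H os and Baumann--Briggs on minimising the density of $s$-cliques in graphs with forbidden subgraphs}, arXiv:2602.17412 (2026).

\bibitem{Brandt} S.~Brandt, \emph{Triangle-free graphs whose independence number equals the degree}, Discrete Math. 310 (2010), 662--669.

\bibitem{DHMNS} S.~Das, H.~Huang, J.~Ma, H.~Naves and B.~Sudakov, \emph{A problem of Erd\H os on the minimum number of $k$-cliques}, J. Combin. Theory Ser. B 103 (2013), 344--373.

\bibitem{Erdos} P.~Erd\H os, \emph{On the number of complete subgraphs contained in certain graphs}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 7 (1962), 459--464.

\bibitem{Goodman} A.~W.~Goodman, \emph{On sets of acquaintances and strangers at any party}, Amer. Math. Monthly 66 (1959), 778--783.

\bibitem{Lorden} G.~Lorden, \emph{Blue-empty chromatic graphs}, Amer. Math. Monthly 69 (1962), 114--120.

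\bibitem{LS} L.~Lov\'asz and M.~Simonovits, \emph{On the number of complete subgraphs of a graph~II}, in: Studies in Pure Mathematics, Birkh\"auser, 1983, 459--495.

\bibitem{MM} J.~W.~Moon and L.~Moser, \emph{On a problem of Tur\'an}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 7 (1962), 283--286.

\bibitem{Nikiforov} V.~Nikiforov, \emph{On the minimum number of $k$-cliques in graphs with restricted independence number}, Combin. Probab. Comput. 10 (2001), 361--366.

\bibitem{PPSS} O.~Parczyk, S.~Pokutta, C.~Spiegel and T.~Szab\'o, \emph{New Ramsey multiplicity bounds and search heuristics}, arXiv:2206.04036.

\bibitem{PST} O.~Pikhurko, J.~Slia\v can and K.~Tyros, \emph{Strong forms of stability from flag algebra calculations}, J. Combin. Theory Ser. B 135 (2019), 129--178.

\bibitem{PV} O.~Pikhurko and E.~R.~Vaughan, \emph{Minimum number of $k$-cliques in graphs with bounded independence number}, Combin. Probab. Comput. 22 (2013), 910--934.

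\bibitem{RS} I.~Z.~Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, in: Combinatorics (Keszthely, 1976), Vol.~II, North-Holland, 1978, 939--945.

\bibitem{Sidorenko} A.~F.~Sidorenko, \emph{Triangle-free regular graphs}, Discrete Math. 91 (1991), 215--217.

\bibitem{Simonovits} M.~Simonovits, \emph{A method for solving extremal problems in graph theory, stability problems}, in: Theory of Graphs (Tihany, 1966), Academic Press, 1968, 279--319.

\end{thebibliography}

\end{document}
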